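\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\dTL}{\mathrm{dTL}}
\newcommand{\Dom}{\mathrm{Dom}}
\newcommand{\Imm}{\mathrm{Im}\,}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{assumption}[theorem]{Assumption}

\title{Local finiteness of skein lasagna modules for some 2-handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The skein lasagna module extends Khovanov homology to smooth 4-manifolds. Manolescu, Walker and Wedrich found that it can be infinite-dimensional in a single grading, and asked whether this can happen for a simply connected manifold.

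We show that it does happen, already for the $0$-trace of the right-handed trefoil. More generally, for 2-handlebodies with $b_2^+=0$ built on positive links, we compute the top homological grading of the module and determine exactly when all of its graded pieces are finite-dimensional.

For negative definite plumbing trees, and for any link with sufficiently negative framings, we prove that each homological grading is finite-dimensional and can be read off from one explicit cable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Skein lasagna modules}

Morrison, Walker and Wedrich \cite{MWW} associated a \emph{skein lasagna module} to a smooth oriented 4-manifold $X$ and a link in $\partial X$. We consider the version built from Khovanov homology, with rational coefficients and the empty link:
$$
\cS(X)=\bigoplus_{\alpha\in H_2(X)}\ \bigoplus_{h,j}\cS^{h,j}(X;\alpha).
$$
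Here $h$ is the homological grading and $j$ is the quantum grading, and we record them by the monomial $t^hq^j$. We shift the gradings of \cite{MWW} by $(tq^{-1})^{\alpha\cdot\alpha/2}$, so they may be half-integers.

We call the module \emph{locally finite} if every $\cS^{h,j}(X;\alpha)$ is finite-dimensional. Without this property it has neither a Poincar\'e series nor a graded Euler characteristic. Manolescu, Walker and Wedrich \cite{MWW2} showed that local finiteness fails for certain links in the boundary of $S^1\times B^3$. They asked whether it always holds when $X$ is simply connected. It holds for $S^2\times D^2$ by work of Manolescu and Neithalath \cite{MN}, and for $S^2\times S^2$ and $\mathbb{CP}^2$, where the module vanishes \cite{SZ,RW}. As far as we know, the question has remained open. We answer it in the negative.

Throughout, $K=K_1\cup\dots\cup K_r$ is an oriented link with framings $f_1,\dots,f_r$, and $X$ is obtained from $B^4$ by attaching 2-handles along $K$. Thus $X$ is simply connected and $H_2(X)=\Z^r$. For $d\in\N^r=\Z_{\ge0}^r$ we write $d\cdot d$ for the intersection form and $|d|=\sum d_i$. All congruences are modulo $2$.

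\subsection{$0$-framed positive knots}

A knot or link is \emph{positive} if it has a diagram with only positive crossings.

\begin{theorem}
\label{thm: knots}
Let $K$ be a positive knot of genus $g$ with framing $0$. Then $\cS^{h}(X;\alpha)=0$ for $h>0$, and:
\begin{enumerate}
\item[(a)] For $\alpha$ odd, $\cS^0(X;\alpha)$ has graded dimension $(1+q^2)\sum_{d=1,3,\ldots}q^{(2g-2)d}$.
\item[(b)] For $\alpha$ even, $\cS^0(X;\alpha)$ has graded dimension $1+(1+q^2)\sum_{d=2,4,\ldots}q^{(2g-2)d}$.
\item[(c)] The module $\cS(X)$ is locally finite if and only if $g\neq1$.
\end{enumerate}
In particular, for the $0$-trace of the right-handed trefoil the spaces $\cS^{0,0}(X;\alpha)$ and $\cS^{0,2}(X;\alpha)$ are infinite-dimensional for every $\alpha$.
\end{theorem}

\begin{example}
For $g=0$ both series equal $1+q^{-2}+q^{-4}+\cdots$. This is the answer for $S^2\times D^2$ found in \cite{MN}.
\end{example}

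\subsection{Positive links with $b_2^+=0$}

Let $D$ be a diagram of $K$, and let $w_i$ be the writhe of its $i$-th component. For $d\in\N^r$, let $D(d)$ be the blackboard cable with $d_i$ parallel copies of the $i$-th component, and let $s(d)$ be its number of Seifert circles. When $D$ is positive we set
$$
\kappa(d)=\sum_i (w_i-f_i-1)d_i-s(d).
$$
Let $k(d)$ be the number of connected components of the graph on $\{i:d_i>0\}$ in which two indices are adjacent if the corresponding knots have nonzero linking number.

Suppose that $b_2^+(X)=0$. Then $d\cdot d$ has a maximum on $\{d\in\N^r: d\equiv\alpha\}$. We denote the maximum by $2\eta$, and the set where it is attained by $\cD(\alpha)$.

\begin{theorem}
\label{thm: top}
Suppose that $D$ is positive and $b_2^+(X)=0$. Then $\cS^h(X;\alpha)=0$ for $h>\eta$, and $\cS^{\eta}(X;\alpha)$ has graded dimension
$$
\sum_{d\in\cD(\alpha)}q^{\kappa(d)-\eta}(1+q^2)^{k(d)}.
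$$
\end{theorem}

The next result concerns all homological gradings.

\begin{theorem}
\label{thm: criterion}
Suppose that $D$ is positive and $b_2^+(X)=0$.
\begin{enumerate}
\item[(a)] If $d\cdot d=\kappa(d)=0$ for some nonzero $d\in\N^r$, then for every $\alpha$ the space $\cS(X;\alpha)$ is infinite-dimensional in some bigrading.
\item[(b)] Otherwise $\cS(X)$ is locally finite.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor: plumbing}
Let $X$ be a plumbing of spheres along a tree with weights $f_i$, and suppose that $b_2^+(X)=0$. Then $\cS(X)$ fails to be locally finite if and only if $d\cdot d=\sum(f_i+2)d_i=0$ for some nonzero $d\in\N^r$.
\end{corollary}

\begin{example}
Local finiteness fails for the affine Dynkin diagrams $\widetilde D_n,\widetilde E_6,\widetilde E_7,\widetilde E_8$ with all weights $-2$. These plumbings, like the $0$-trace of the trefoil, are neighborhoods of singular fibers in elliptic surfaces.
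\end{example}

\subsection{Large negative framings}

For an arbitrary diagram $D$, let $c_-(d)$ be the number of negative crossings in $D(d)$. Consider the quadratic form
$$
\widehat Q(d)=d\cdot d+2c_-(d).
$$
We write $C(n)$ for the colored Khovanov homology of $K$, defined in Section \ref{sec: lasagna}. It is a direct summand in the Khovanov homology of the cable with $n_i$ copies of $K_i$.

\begin{theorem}
\label{thm: negative}
Suppose that $\widehat Q$ is negative definite, and let $\gamma=\max_{d\in\N^r}(\widehat Q(d)+|d|)$. Then
$$
\cS^h(X;\alpha)\simeq C^h(n)
$$
for any $n\in\N^r$ such that $n\equiv\alpha$ and $n_i>\gamma-2h$ for all $i$. In particular, $\cS^h(X;\alpha)$ is finite-dimensional and algorithmically computable.
\end{theorem}

This applies to all negative definite plumbing trees, to positive knots with negative framing, and to any link with sufficiently negative framings.

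\subsection{The method and earlier work}

Our strategy resembles the computation of Floer lasagna modules by Alishahi, Gorsky and Liu \cite{AGL}. They divide the homology of all cables into blocks and use a level grading to show that most blocks drift away as strands are added. The extremal blocks that remain are described by cube complexes. Their conjectural answer for $\mathbb{CP}^2$ is not locally finite, because infinitely many blocks meet in one bigrading.

This motivates us to look for the same phenomenon in Khovanov homology. The free resolutions which produce the blocks in \cite{AGL} are not available here, so we obtain blocks by adding twists until a cable becomes the blackboard cable $D(d)$. The role of the level is played by the distance from the top homological grading.

Resolving twists to bound homological gradings goes back to Sto\v si\'c \cite{Stosic}. The closest earlier results are those of Ren and Willis \cite{RW}. They combined such bounds with Lee homology and computed skein lasagna modules of negatively framed knot traces in a range of gradings. Theorem \ref{thm: top} overlaps with their results in the definite case. For instance, for the $(-1)$-trace of the positive knot $5_2$ and $\alpha=1$, it gives their answer $q+q^3$ after undoing our shift. Lemma \ref{lem: domino} is due to Khovanov \cite{KhColored}. Proposition \ref{prop: cube} is a version, for cables, of the computation of annular closures of Coxeter braids by Gorsky and Wedrich \cite{GW}, see also \cite{GLW}.

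\subsection{Future directions}

We treat only Khovanov homology in characteristic zero, and all of our infinite-dimensional examples have degenerate intersection form. This leaves the following.

\begin{problem}
Is $\cS(X)$ locally finite when $X$ is simply connected and has unimodular intersection form? Does local finiteness fail for the $\mathfrak{gl}_N$ module of the $0$-trace of the trefoil when $N>2$?
\end{problem}

\subsection{Organization of the paper}

Sections \ref{sec: background} and \ref{sec: lasagna} fix conventions and recall the cabling formula. Section \ref{sec: cube} gives a criterion for the maps in this formula to be isomorphisms. Section \ref{sec: blocks} constructs the blocks. In Section \ref{sec: top} we prove Theorem \ref{thm: top} and obtain the trefoil example; this does not use Section \ref{sec: cube}. The remaining results are proved in Section \ref{sec: lower}.

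\section{Background on Khovanov homology}
\label{sec: background}

\subsection{Conventions}

We use a normalization for unoriented framed links, drawn with the blackboard framing. A circle is assigned $\Q[x]/(x^2)$, with $1$ in quantum grading $-1$ and $x$ in grading $1$. Put $u=tq^{-1}$. A crossing is assigned the complex
$$
u^{-1/2}\,(B\text{-smoothing})\longrightarrow u^{1/2}\,(A\text{-smoothing}),
$$
where the map is a saddle. The $A$-smoothing of a positive crossing is the oriented one. We denote the resulting complex by $[L]$ and its homology by $H(L)$.

A positive kink multiplies $H(L)$ by $u^{1/2}q^{-1}$. Note that $u$ does not change $h+j$. For an oriented link of writhe $w$, the $\mathfrak{gl}_2$ homology used in \cite{MWW,MN} is $u^{-w/2}H(L)$. Up to regrading, it is the usual Khovanov homology of the mirror. Dotted cobordisms induce maps which depend, up to sign, only on the isotopy class \cite{BN}.

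\subsection{Bounds on gradings}

The following facts are standard.

\begin{lemma}
\label{lem: standard}
Let $L$ be a diagram with $c$ crossings and $k$ connected pieces, whose all-$A$ smoothing has $s$ circles.

a) The dimension of $H^h(L)$ is at least the number of orientations of $L$ with writhe $2h$.

b) If $H^{h,j}(L)\ne0$, then $\ell=c/2-h$ is a nonnegative integer and
$$
-s-\ell\le h+j\le -s+\ell+2k.
$$

c) If $L$ is positive, then $H^{c/2}(L)$ has graded dimension $q^{-c/2-s}(1+q^2)^k$.
\end{lemma}

\begin{proof}
a) Lee homology has one generator for each orientation, and it lies in the oriented smoothing \cite{Lee}. There is a spectral sequence from $H(L)$ to Lee homology.

b) A smoothing with $\ell$ letters $B$ has at most $s+\ell$ circles, which gives the lower bound. The upper bound is the spanning tree bound \cite{CK,Wehrli}. To prove it, we may assume $k=1$ and induct on $c$, the case $c=0$ being clear.

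Suppose that both smoothings of some crossing are connected. Passing to the $A$-smoothing preserves $s$ and $\ell$. Passing to the $B$-smoothing lowers $\ell$ by one and lowers $s$ by at most one. So the bound follows from the long exact sequence. If there is no such crossing, then $L$ has a kink. Adding a positive kink raises $s$ by one, preserves $\ell$ and lowers $h+j$ by one. Adding a negative kink preserves $s$ and raises both $\ell$ and $h+j$ by one.

c) We argue as in \cite{KhPatterns}. Every crossing joins two different Seifert circles. Hence the top homology is a shift of $\Q[x_1,\dots,x_s]$ modulo the relations $x_a^2=0$, and $x_a+x_b=0$ for each edge $ab$ of the Seifert graph. This graph is bipartite and has $k$ components.
\end{proof}

\section{Cables and the skein lasagna module}
\label{sec: lasagna}

The framing thickens each $K_i$ to an annulus. Given tangles $b_i$ on $n_i$ strands, we write $K[b]$ for the framed link obtained by drawing the closure of $b_i$ on the $i$-th annulus. For identity tangles we get the cable $K(n)$. We call its $n_i$ copies of $K_i$ the $i$-th \emph{bundle}, and write $e_i$ for the $i$-th basis vector of $\Z^r$.

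The dotted Temperley--Lieb category $\dTL$ has objects $n\in\N$. Its morphisms are $\Q$-linear combinations of crossingless tangles with dots. A circle equals $2$, while a dotted circle and a strand with two dots are zero. Finally,
\begin{equation}
\label{eq: dot relation}
x_a+x_{a+1}=x_aE_a+E_ax_a,
\end{equation}
where $x_a$ is a dot on strand $a$, and $E_a=\cup_a\cap_a$ is the cup-cap on strands $a,a+1$.

The idempotent completion of the undotted subcategory is semisimple. Its simple objects are the Jones--Wenzl projectors $P_n$. They occur in the object $n$ with the same multiplicities as the irreducible $\mathfrak{sl}_2$-modules occur in $(\Q^2)^{\otimes n}$. We have $P_n\cup_a=0$, and $1-P_n$ is a sum of morphisms of the form $\cup_a\circ\phi$. Closing the last strand of $P_n$ gives $\frac{n+1}{n}P_{n-1}$.

We use the cabling formula of \cite{MN} in the form given by Hogancamp, Rose and Wedrich, see also \cite[Section 3]{RW}.

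\begin{theorem}\cite{HRW}
\label{thm: HRW}
a) There is a multilinear functor on $\dTL^{r}$ which sends $n$ to $H(K(n))$. Up to sign, it sends a dotted tangle to the map induced by the product of this tangle with a circle.

b) Let $C(n)$ be the image of $P_n=(P_{n_1},\dots,P_{n_r})$ in $q^{-|n|}H(K(n))$. Let
$$
U_i:C(n-2e_i)\to C(n)
$$
be a dotted cup in the $i$-th bundle followed by $P_n$. These maps commute and preserve the bigrading, and
$$
\cS(X;\alpha)\simeq\varinjlim_{n\equiv\alpha}C(n).
$$
\end{theorem}

We set $C(n)=0$ if some $n_i$ is negative. The position of the dotted cup does not matter, by the following lemma.

\begin{lemma}
\label{lem: cups}
Any dotted cup in the $i$-th bundle followed by $P_n$ equals $U_iP_{n-2e_i}$. Consequently, the quotient of $q^{-|n|}H(K(n))$ by the images of all dotted and undotted cups is $C(n)/\sum_i\Imm U_i$.
\end{lemma}

\begin{proof}
Take the relation \eqref{eq: dot relation} on strands $a+1,a+2$. Compose it with $P_n$ on the left and $\cup_a$ on the right. Since $P_nx_{a+2}\cup_a=0$, $P_nE_{a+1}=0$ and $E_{a+1}\cup_a=\cup_{a+1}$, we get
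$$
P_nx_{a+1}\cup_a=P_nx_{a+1}\cup_{a+1}.
$$
So we may put the dotted cup at the end of the bundle. There it commutes past any undotted cup applied before it, and that cup is then killed by $P_n$. Hence the composition vanishes on the image of $1-P_{n-2e_i}$. The last claim follows because the images of the undotted cups span the kernel of $P_n$.
\end{proof}

\section{The cube complex}
\label{sec: cube}

Let $\tau_n=\sigma_1\cdots\sigma_{n-1}$ be the positive Coxeter braid. For $n\in\N^r$, let $K[\tau_n]$ be the cable with $\tau_{n_i}$ in the $i$-th bundle. If $p$ of the numbers $n_i$ are nonzero, then these braids have $|n|-p$ crossings in total. We define
\begin{equation}
\label{eq: def B}
B(n)=q^{-|n|}u^{-(|n|-p)/2}H(K[\tau_n]).
\end{equation}
We will show that $B(n)$ controls the kernels and cokernels of the maps $U_i$.

\subsection{The domino complex}

A \emph{domino} is a pair of adjacent strands. The complex $\Dom_n$ has a summand $n-2v$ in degree $v$ for each family of $v$ disjoint dominoes on $n$ strands. Its differential is the alternating sum of the maps which replace one domino by an undotted cup.

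\begin{lemma}
\label{lem: domino}
The complex $\Dom_n$ is homotopy equivalent to $P_n$, placed in degree zero.
\end{lemma}

\begin{proof}
By semisimplicity it is enough to compute the homology. In degree zero it is $P_n$. For $n\ge2$, we distinguish whether the last two strands form a domino. This presents $\Dom_n$ as the cone of a map $\Dom_{n-2}\to\Dom_{n-1}\otimes 1$. By induction, the map on homology is $P_{n-2}\to P_{n-1}\otimes1$, given by a cup. Its composition with the cap is $\frac{n}{n-1}P_{n-2}$, so it is injective.
\end{proof}

\subsection{Coxeter braids}

For a subset $S$ of the crossings of $\tau_n$, let $L_S$ be the link obtained from $K[\tau_n]$ by taking the $B$-smoothing at $S$ and the $A$-smoothing at the other crossings of $\tau_n$. Filtering by $|S|$ gives a spectral sequence converging to $B(n)$, with
$$
\mathcal E^1_{v,h}=\bigoplus_{|S|=v}q^{v-|n|}H^h(L_S),\qquad \partial^k:\mathcal E^k_{v,h}\to \mathcal E^k_{v-k,h-k+1}.
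$$
The term $\mathcal E_{v,h}$ contributes to $B^{h-v}(n)$, and all differentials preserve the quantum grading.

\begin{proposition}
\label{prop: cube}
The row $\mathcal E^2_{\bullet,h}$ is the homology of a complex
\begin{equation}
\label{eq: koszul}
\bigoplus_{I\subset\{1,\dots,r\}}C^h(n-2e_I),\qquad e_I=\sum_{i\in I}e_i.
\end{equation}
Here the summand indexed by $I$ has degree $|I|$, and the differential from $I$ to $I\setminus\{i\}$ is $\pm U_i$.
\end{proposition}

\begin{proof}
The crossing $\sigma_a$ joins strands $a$ and $a+1$, so $S$ divides each bundle into \emph{segments} of consecutive strands. Each segment closes up to one circle of $L_S$. The differential $\partial^1$ is a signed sum of saddles, each of which cuts one segment in two.

The circle of a segment of length two bounds a disk in the annulus, disjoint from the other circles. So $H(L_S)$ splits according to the labels $1$ and $x$ on such segments. We call them undotted and dotted dominoes. Cutting a domino is, up to sign, an undotted or dotted cup respectively.

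Fix a bundle, and let $a\ge3$. Let $F_a\subset\mathcal E^1$ be the sum of the summands in which every segment of this bundle ending at a position $\ge a$ is a single strand or an undotted domino. This is a subcomplex. The quotient $F_{a+1}/F_a$ consists of summands of two types. In the first type, a segment of length at least three ends at $a$. In the second, a dotted domino ends at $a$.

The second type forms a subcomplex of the quotient. The differential from the first type to the second removes $\sigma_{a-2}$ from $S$ and takes the coefficient of $x$ on the new domino. This is a saddle followed by capping off the new circle. That cobordism is isotopic to the trace of an isotopy, so it induces an isomorphism, which preserves the labels on all dominoes not involved in the saddle. Therefore $F_{a+1}/F_a$ is acyclic, and we may replace $\mathcal E^1$ by $F_3$.

We repeat this for each bundle. In the resulting complex every segment is a single strand or a domino, and only the first segment of a bundle can be dotted. Let $I$ be the set of bundles which begin with a dotted domino, and filter by $|I|$.

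For fixed $I$ we obtain, up to signs on the edges, the image of the product of the complexes $\Dom_{(n-2e_I)_i}$ under the functor of Theorem \ref{thm: HRW}. The signs do not matter. Indeed, undotted cups are injective and all terms are nonzero, so the compositions around each square are nonzero. Thus the signs differ from the standard ones by a cocycle on the cubical complex formed by the families of dominoes. These families are closed under taking subsets, so this cubical complex is contractible. Hence the cocycle can be removed by rescaling the terms.

By Lemma \ref{lem: domino}, the homology for fixed $I$ is $C(n-2e_I)$, concentrated in degree $|I|$. The remaining differential cuts a dotted domino, so by Lemma \ref{lem: cups} it equals $\pm U_i$.
\end{proof}

\begin{corollary}
\label{cor: stable}
Fix $h,j,i$ and an integer $N\ge2$. Suppose that $B^{h',j}(n)=0$ for all $h'\ge h-1$ and all $n$ with $n_i=N$. Then
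$$
U_i:C^{h',j}(n-2e_i)\to C^{h',j}(n)
$$
is an isomorphism for all $h'\ge h$ and all $n$ with $n_i=N$.
\end{corollary}

\begin{proof}
We work in quantum grading $j$ and induct on $|n|$. The complex \eqref{eq: koszul} for the row $h'$ is filtered by the two-term complexes
$$
U_i:C^{h'}(n-2e_I-2e_i)\to C^{h'}(n-2e_I),\qquad i\notin I.
$$
For $h'\ge h$ and $I\neq\emptyset$ these are acyclic by induction. Hence, for $h'\ge h$, the only possibly nonzero terms of the second page are $\mathcal E^2_{0,h'}$ and $\mathcal E^2_{1,h'}$. They are the cokernel and the kernel of the map in question.

A higher differential into one of these terms would start in a row $\ge h$ and a column $\ge2$, so it vanishes. A higher differential out of them has zero target. Thus they are subquotients of $B^{h',j}(n)$ and $B^{h'-1,j}(n)$, and are zero.
\end{proof}

\section{Blocks in the homology of cables}
\label{sec: blocks}

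Put $m_i=w_i-f_i$. Adding a positive kink to the $i$-th component of $D$ increases $m_i$ by one and $s(d)$ by $d_i$. It does not change $\kappa$ or $\widehat Q$. So we lose nothing by the following.

\begin{assumption}
Every component of $D$ has a self-crossing, and $m_i\ge1$ for all $i$.
\end{assumption}

In particular, if $D$ is positive then $D(d)$ has exactly $k(d)\le r$ connected pieces.

\subsection{Adding twists}

Let $\eps$ be either $0$ or an element of $\{\pm1\}^r$. We write
$$
\langle\eps,n\rangle=\sum_i\eps_in_i,\qquad \bar\eps=\sum_{i:\,n_i>0}\eps_i.
$$
Set $K(n,0)=K(n)$. For $\eps\ne0$, let $K(n,\eps)$ be the cable with $\tau_{n_i}^{\eps_i}$ and one kink of sign $\eps_i$ in each nonempty bundle. With the parallel orientation, $K(n,\eps)$ has writhe $n\cdot n+\langle\eps,n\rangle$.

The kink is chosen for the following reason. Let $\lambda_i$ and $\mu_i$ be the framing longitude and the meridian on a torus around $K_i$. For $\eps\ne0$, the $i$-th bundle of $K(n,\eps)$ is the curve $n_i\lambda_i+\eps_i\mu_i$, with the framing given by this torus.

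We define the \emph{block} at $(n,\eps)$ by
\begin{equation}
\label{eq: def G}
G(n,\eps)=u^{(n\cdot n+\langle\eps,n\rangle-w(n))/2}\;q^{\sum m_in_i-\bar\eps}\;H(D(n)),
\end{equation}
where $w(n)=n\cdot n+\sum m_in_i^2$ is the writhe of $D(n)$.

\begin{lemma}
\label{lem: triangle}
There is a long exact sequence
$$
\cdots\to H^{h-1,j}(J)\to H^{h,j}(K(n,\eps))\to G^{h,j}(n,\eps)\to H^{h,j}(J)\to\cdots
$$
with the following properties.

a) The complex $J$ has a filtration with quotients $u^{-|S|}[K_S]$, where $S$ runs over the nonempty subsets of a finite set. The terms with $|S|=1$ form a subcomplex $J_1$.

b) Each $K_S$ is the split union of a link $K(n',\eps')$ and a $0$-framed unlink, where $n'\le n$, $n'\equiv n$ and $n'\neq n$. If $\eps=0$ then $\eps'=0$. If $\eps\ne0$ then $\eps'\neq0$, and the unlink has at most $2|S|$ components.

c) If $\eps=0$, then the image of $H(J_1)$ in $H(K(n))$ is the span of the images of all dotted and undotted cups.
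\end{lemma}

\begin{proof}
Insert the positive braid $\tau_{n_i}^{m_in_i-\eps_i}$ into each nonempty bundle of $K(n,\eps)$, and call the result $L$. The number of new crossings is
$$
N=\sum_{n_i>0}(m_in_i-\eps_i)(n_i-1).
$$
The $i$-th bundle of $L$ has $m_i$ full twists, so $L$ is isotopic to $D(n)$ as an unframed link. Its writhe is
$$
n\cdot n+\langle\eps,n\rangle+N=w(n)-\sum m_in_i+\bar\eps.
$$
Correcting for this difference by kinks, we get $u^{-N/2}H(L)\simeq G(n,\eps)$.

For a set $S$ of new crossings, let $K_S$ be obtained by taking the $B$-smoothing at $S$ and the $A$-smoothing at the other new crossings. Then $[K_\emptyset]=[K(n,\eps)]$ is a subcomplex of $u^{-N/2}[L]$. Let $J$ be the quotient. This gives the exact sequence and (a).

For (b), consider a bundle which contains $v>0$ crossings of $S$. Its new braid has been replaced by a crossingless tangle $T$ with at most $n_i-2$ through strands. If $\eps=0$, then the closure of $T$ in the annulus consists of trivial circles and $n_i'$ essential ones, where $n_i'\le n_i-2$ and $n_i'\equiv n_i$.

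If $\eps\ne0$, draw the bundle on the torus around $K_i$. The tangle $T$ lies on the front, and $\tau_{n_i}^{\eps_i}$ is realized by one strand passing around the back. We get an embedded collection of curves, framed by the torus, which meets a longitude on the back exactly once. The curve which meets it has class $\pm(n_i'\lambda_i+\eps_i'\mu_i)$, with $\eps'_i=\pm1$ and $n_i'\ge0$. Intersecting with a meridian through the middle of $T$, we find $n_i'\le n_i-2$ and $n_i'\equiv n_i$.

The other curves miss both this curve and the longitude, so they are trivial. If $n_i'=0$, then the essential curve is a meridian, and it is a split $0$-framed unknot as well. Changing one smoothing adds at most one component, so the bundle has at most $1+v\le2v$ components. This proves (b).

For (c), let $S$ consist of one crossing $\sigma_a$ in the $i$-th bundle. Then $K_S$ is $K(n-2e_i)$ with a split unknot, and the connecting map is the saddle at this crossing. A dotted or undotted birth of the unknot, followed by this saddle, is the dotted or undotted cup at position $a$. Since $m_i\ge1$, all positions occur.
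\end{proof}

\subsection{Gradings}

Iterating Lemma \ref{lem: triangle} builds $H(K(n,\eps))$ out of shifted blocks at $d\le n$. In the next statement, $\ell$ is the level measured from the top of such a block.

\begin{proposition}
\label{prop: support}
Suppose that $\eps\neq0$ and $H^{h,j}(K(n,\eps))\ne0$. Then there are $d\in\N^r$ with $d\le n$, a vector $\zeta\in\{\pm1\}^r$ and an integer $\ell\ge0$ such that
$$
2h=\widehat Q(d)+\langle\zeta,d\rangle-2\ell.
$$
If $D$ is positive, then we can also arrange that
$$
\bigl|\,h+j-\kappa(d)-|d|\,\bigr|\le 2\ell+2(|n|-|d|)+3r.
$$
\end{proposition}

\begin{proof}
We induct on $|n|$. By Lemma \ref{lem: triangle} there are two cases.

{\bf Case 1:} $G^{h,j}(n,\eps)\ne0$. Take $d=n$ and $\zeta=\eps$. The diagram $D(n)$ has $w(n)+2c_-(n)$ crossings, so the first claim follows from \eqref{eq: def G} and Lemma \ref{lem: standard}(b). If $D$ is positive, then the all-$A$ smoothing of $D(n)$ has $s(n)$ circles, and $\sum m_in_i-s(n)=\kappa(n)+|n|$. The same lemma bounds the left side of the second claim by $\ell+2k(n)+|\bar\eps|\le\ell+3r$.

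{\bf Case 2:} $H^{h-1,j}(J)\neq0$. Then for some $S$ we have $H^{h',j'}(K(n',\eps'))\ne0$, where
$$
h'=h+|S|-1,\qquad |(h'+j')-(h+j)|\le2|S|+1.
$$
Induction gives $d,\zeta,\ell'$, and we take $\ell=\ell'+|S|-1$. The second claim persists, because $|n|-|n'|\ge2$ implies
$$
2|S|+1\le2(\ell-\ell')+2(|n|-|n'|).\qedhere
$$
\end{proof}

Passing to $B(n)$ lowers every block by $|n|/2$. So each fixed block leaves any given range of homological gradings as $n$ grows.

\begin{corollary}
\label{cor: drift}
Suppose that $B^{h,j}(n)\ne0$. Then there is $d\in\N^r$ with $d\le n$ and
\begin{equation}
\label{eq: drift}
|n|-|d|-\widehat Q(d)\le-2h.
\end{equation}
If $D$ is positive and $b_2^+(X)=0$, then $h\le0$, and we can also arrange that
\begin{equation}
\label{eq: width}
|h+j-\kappa(d)|\le4r-6h.
\end{equation}
\end{corollary}

\begin{proof}
Let $\eps=(1,\dots,1)$. The link $K(n,\eps)$ is $K[\tau_n]$ with $p$ positive kinks. So \eqref{eq: def B} gives
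$$
B(n)=q^{p-|n|}u^{-|n|/2}H(K(n,\eps)).
$$
By Proposition \ref{prop: support} we get $2\ell+|n|-|d|-\widehat Q(d)\le-2h$, which implies \eqref{eq: drift}. Under the additional hypotheses $\widehat Q(d)=d\cdot d\le0$. Hence $h\le0$, and
$$
|h+j-\kappa(d)|\le2\ell+3(|n|-|d|)+4r\le4r-6h.\qedhere
$$
\end{proof}

\section{The top homological grading}
\label{sec: top}

In this section $D$ is positive, $b_2^+(X)=0$, and all vectors $n,n',d$ are congruent to $\alpha$. Let
$$
M=\bigoplus_nC^\eta(n).
$$
This is a graded module over $R=\Q[U_1,\dots,U_r]$. We first find its generators, and then show that there are no relations.

\subsection{Generators}

\begin{lemma}
\label{lem: generators}
a) We have $H^h(K(n))=0$ for $h>\eta$.

b) The space $Z(n)=C^\eta(n)/\sum_i\Imm U_i$ vanishes for $n\notin\cD(\alpha)$. For $n\in\cD(\alpha)$ it has graded dimension $q^{\kappa(n)-\eta}(1+q^2)^{k(n)}$.
\end{lemma}

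\begin{proof}
We use Lemma \ref{lem: triangle} with $\eps=0$ and induct on $|n|$. The block $G(n,0)$ vanishes above the grading $n\cdot n/2\le\eta$. By induction $H^h(K_S)=0$ for $h>\eta$. Therefore
$$
H^h(J)=0\ \text{ for }h>\eta-1,\qquad H^{\eta-1}(J/J_1)=0.
$$
This proves (a), and gives an exact sequence
$$
H^{\eta-1}(J_1)\to H^\eta(K(n))\to G^\eta(n,0)\to0.
$$
By Lemmas \ref{lem: triangle}(c) and \ref{lem: cups} we get $Z(n)\simeq q^{-|n|}G^\eta(n,0)$. This is zero unless $n\cdot n=2\eta$. In that case it is a shift of the top homology of $D(n)$, and (b) follows from \eqref{eq: def G} and Lemma \ref{lem: standard}(c).
\end{proof}

\subsection{Relations}

\begin{proposition}
\label{prop: free}
The $R$-module $M$ is free, and $M\simeq R\otimes\bigoplus_dZ(d)$.
\end{proposition}

\begin{proof}
Choose homogeneous lifts of the spaces $Z(d)$ to $M$. By induction on $|n|$ they generate $M$, so we have a surjection $R\otimes\bigoplus_d Z(d)\to M$. Thus
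\begin{equation}
\label{eq: upper}
\dim C^\eta(n)\le\sum_{d\in\cD(\alpha),\ d\le n}2^{k(d)}.
\end{equation}
We need to prove that equality holds.

Call a vector $\beta\in\Z^r$ \emph{extremal} if $\beta\equiv\alpha$ and $\beta\cdot\beta=2\eta$. Given $\beta\equiv\alpha$, put $d_i=|\beta_i|$. All linking numbers are nonnegative, so $\beta\cdot\beta\le d\cdot d$. Equality holds if and only if the sign of $\beta_i$ is constant on each of the $k(d)$ components of the linking graph. Hence the right side of \eqref{eq: upper} counts the extremal $\beta$ with $|\beta_i|\le n_i$ for all $i$. These are exactly the extremal vectors among the weights of the irreducible $\mathfrak{sl}_2^r$-module $V_n$ with highest weight $n$.

Write
$$
W=\bigotimes_i(\Q^2)^{\otimes n_i}=\bigoplus_{n'}V_{n'}^{\oplus a(n')},\qquad a(n)=1.
$$
By Theorem \ref{thm: HRW}(a),
$$
\dim H^\eta(K(n))=\sum_{n'}a(n')\dim C^\eta(n').
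$$
By \eqref{eq: upper}, this is at most the number of standard basis vectors of $W$ with extremal weight.

These basis vectors correspond to orientations of $K(n)$, and an orientation of weight $\beta$ has writhe $\beta\cdot\beta$. So Lemma \ref{lem: standard}(a) gives the opposite inequality. Therefore \eqref{eq: upper} is an equality for every $n'$ with $a(n')>0$, in particular for $n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: top}]
We apply Theorem \ref{thm: HRW}(b). The vanishing follows from Lemma \ref{lem: generators}(a). By Proposition \ref{prop: free},
$$
\cS^\eta(X;\alpha)\simeq M/(U_1-1,\dots,U_r-1)M\simeq\bigoplus_dZ(d),
$$
and Lemma \ref{lem: generators}(b) gives the graded dimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: knots}(a),(b)]
The intersection form is zero. So $\eta=0$, and $\cD(\alpha)$ consists of all $d\ge0$ with $d\equiv\alpha$. We have $s(d)=d\,s(1)$. Seifert's algorithm for a positive diagram gives a surface of minimal genus \cite{Cromwell}, so $w_1-s(1)=2g-1$. Hence
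\begin{equation}
\label{eq: kappa knot}
\kappa(d)=(2g-2)d.
\end{equation}
Finally, $k(0)=0$ and $k(d)=1$ for $d>0$. The claims now follow from Theorem \ref{thm: top}. For $g=1$, every $d>0$ of the right parity contributes $1+q^2$, which proves the statement about the trefoil.
\end{proof}

\section{Lower homological gradings}
\label{sec: lower}

\subsection{Large negative framings}

\begin{proof}[Proof of Theorem \ref{thm: negative}]
Suppose that $B^{h'}(n)\ne0$ for some $h'\ge h-1$. Then \eqref{eq: drift} gives $|n|\le\gamma-2h+2$. By Corollary \ref{cor: stable}, the map $U_i:C^h(n)\to C^h(n+2e_i)$ is therefore an isomorphism whenever $n_i>\gamma-2h$. The result follows from Theorem \ref{thm: HRW}(b).
\end{proof}

\subsection{Positive links}

We need one property of the function $\kappa$.

\begin{lemma}
\label{lem: PL}
The function $\kappa$ extends to a continuous function on $\R_{\ge0}^r$ which is linear on each cone of a finite rational subdivision.
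\end{lemma}

\begin{proof}
It is enough to consider $s(d)$. For a face $F$ of $D$, let $a_F(d)$ be the winding number of $D(d)$ around $F$. This is an integral linear function of $d$.

Fix a generic $y\in\R$. Consider the edges of $D$ which separate a face with $a_F<y$ from a face with $a_F>y$. Around a crossing, the winding numbers have the form $a,\ a+d_i,\ a+d_i+d_{i'},\ a+d_{i'}$. So each crossing meets zero or two of these edges, and the edges form disjoint circles. Let $\nu(y)$ be the number of circles.

These circles correspond to the Seifert circles of $D(d)$ which separate the winding numbers $\lfloor y\rfloor$ and $\lceil y\rceil$. Therefore
\begin{equation}
\label{eq: integral}
s(d)=\int_\R\nu(y)\,dy.
\end{equation}
The number $\nu(y)$ depends only on the set $\{F:a_F(d)>y\}$. So the right side is defined and continuous for real $d\ge0$, and it is linear wherever the order of the numbers $a_F(d)$ is fixed.
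\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: criterion}]
(a) The intersection form is semidefinite, so $d$ lies in its radical. Choose $d'\in\cD(\alpha)$. Then $d'+2Nd\in\cD(\alpha)$ for all $N\in\N$. By Lemma \ref{lem: PL}, the function $\kappa$ is Lipschitz and $\kappa(2Nd)=0$. So the integers $\kappa(d'+2Nd)$ are bounded, and some value occurs infinitely often. Now apply Theorem \ref{thm: top}.

(b) We claim that for any constant $A$, only finitely many $d\in\N^r$ satisfy $|d\cdot d|\le A$ and $|\kappa(d)|\le A$. Otherwise the vectors $d/|d|$ accumulate at a nonzero $v\in\R^r_{\ge0}$ with $v\cdot v=\kappa(v)=0$. The first equation says that $v$ lies in the radical. So both equations are rational linear conditions on a cone from Lemma \ref{lem: PL}. They then have a nonzero solution in $\N^r$, contrary to the hypothesis.

Now fix $h$ and $j$. Suppose that $B^{h',j}(n)\ne0$ for some $h'\ge h-1$. By Corollary \ref{cor: drift} we have $h'\le0$. Moreover, \eqref{eq: drift} and \eqref{eq: width} bound the three numbers $|d\cdot d|$, $|\kappa(d)|$ and $|n|-|d|$ in terms of $h,j$ and $r$. By the claim, $|n|$ is bounded.

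Corollary \ref{cor: stable} now shows that all maps $U_i$ are isomorphisms in bigrading $(h,j)$ once all $n_i$ are large. Hence $\cS^{h,j}(X;\alpha)\simeq C^{h,j}(n)$ for large $n\equiv\alpha$, and this space is finite-dimensional.
\end{proof}

Together with \eqref{eq: kappa knot}, this also proves Theorem \ref{thm: knots}(c).

\subsection{Plumbings}

\begin{proof}[Proof of Corollary \ref{cor: plumbing}]
Draw a disk in the plane for each vertex of the tree, so that adjacent disks overlap in one lens and all other pairs are disjoint. Orient the boundaries counterclockwise and make all crossings positive. This is a positive diagram for the plumbing, with $w_i=0$.

We compute $s(d)$ by \eqref{eq: integral}. For $y>0$, the faces with $a_F>y$ form a union of disks and lenses. Since the graph is a tree, the components of this union are contractible. So $\nu(y)$ is its Euler characteristic:
$$
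\nu(y)=\#\{i:d_i>y\}-\#\{ii':\min(d_i,d_{i'})>y\}+\#\{ii':\max(d_i,d_{i'})<y<d_i+d_{i'}\},
$$
where $ii'$ runs over the edges of the tree. The last two terms have the same integral over $y>0$. Hence $s(d)=|d|$ and $\kappa(d)=-\sum(f_i+2)d_i$. The result follows from Theorem \ref{thm: criterion}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} A. Alishahi, E. Gorsky and B. Liu, \emph{Floer lasagna modules for some 2-handlebodies}, arXiv:2610.34744.

\bibitem{BN} D. Bar-Natan, \emph{Khovanov's homology for tangles and cobordisms}, Geom. Topol. \textbf{9} (2005).

\bibitem{CK} A. Champanerkar and I. Kofman, \emph{Spanning trees and Khovanov homology}, Proc. Amer. Math. Soc. \textbf{137} (2009).

\bibitem{Cromwell} P. Cromwell, \emph{Homogeneous links}, J. London Math. Soc. (2) \textbf{39} (1989).

\bibitem{GW} E. Gorsky and P. Wedrich, \emph{Evaluations of annular Khovanov--Rozansky homology}, Math. Z. \textbf{303} (2023).

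\bibitem{GLW} J. E. Grigsby, A. Licata and S. Wehrli, \emph{Annular Khovanov homology and knotted Schur--Weyl representations}, Compos. Math. \textbf{154} (2018).

\bibitem{HRW} M. Hogancamp, D. Rose and P. Wedrich, \emph{A Kirby color for Khovanov homology}, arXiv:2210.05640.

\bibitem{KhPatterns} M. Khovanov, \emph{Patterns in knot cohomology, I}, Experiment. Math. \textbf{12} (2003).

\bibitem{KhColored} M. Khovanov, \emph{Categorifications of the colored Jones polynomial}, J. Knot Theory Ramifications \textbf{14} (2005).

\bibitem{Lee} E. S. Lee, \emph{An endomorphism of the Khovanov invariant}, Adv. Math. \textbf{197} (2005).

\bibitem{MN} C. Manolescu and I. Neithalath, \emph{Skein lasagna modules for 2-handlebodies}, J. Reine Angew. Math. \textbf{788} (2022).

\bibitem{MWW2} C. Manolescu, K. Walker and P. Wedrich, \emph{Skein lasagna modules and handle decompositions}, Adv. Math. \textbf{425} (2023).

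\bibitem{MWW} S. Morrison, K. Walker and P. Wedrich, \emph{Invariants of 4-manifolds from Khovanov--Rozansky link homology}, Geom. Topol. \textbf{26} (2022).

\bibitem{RW} Q. Ren and M. Willis, \emph{Khovanov homology and exotic 4-manifolds}, arXiv:2402.10452.

\bibitem{Stosic} M. Sto\v si\'c, \emph{Khovanov homology of torus links}, Topology Appl. \textbf{156} (2009).

\bibitem{SZ} I. Sullivan and M. Zhang, \emph{Kirby belts, categorified projectors, and the skein lasagna module of $S^2\times S^2$}, arXiv:2402.01081.

\bibitem{Wehrli} S. Wehrli, \emph{A spanning tree model for Khovanov homology}, J. Knot Theory Ramifications \textbf{17} (2008).

\end{thebibliography}

\end{document}
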